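\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\DD}{\mathcal{D}_6}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}[1]{\langle #1\rangle}
\newcommand{\bg}{\mathbf{g}}

\title{Closed Forms and Asymptotics for the Symmetry Classes of Convex Polyominoes on the Honeycomb Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Convex hexagonal polyominoes fall into ten symmetry classes, one for each conjugacy class of subgroups of the dihedral group $\DD$. For every class we obtain the half-perimeter generating series in closed algebraic form, and an asymptotic equivalent, with its constant, for the number of polyominoes of area $n$. Five classes grow exponentially with the area. The five classes with a threefold rotation grow like $e^{c\sqrt n}$. Closed forms and asymptotics follow for \emph{free} and for \emph{asymmetric} convex polyominoes. This sharpens the enumeration of Gouyou-Beauchamps and Leroux.
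\end{abstract}

\section{Introduction}

A \emph{polyomino} is here a finite connected union of cells of the honeycomb lattice, taken up to translation. The lattice is drawn so that one family of columns is vertical. The \emph{area} is the number of cells and the \emph{half-perimeter} is half the number of boundary edges. A polyomino is \emph{convex} if it meets every column, in each of the three column directions, in a connected set. The symmetry group $\DD$ of the hexagon acts on convex polyominoes, and its orbits are the \emph{free} ones.

Hassani found the algebraic half-perimeter series of all convex polyominoes \cite{ibn,ddi}. Gouyou-Beauchamps and Leroux \cite{gl} then enumerated every symmetry class by area and half-perimeter. Their series are given by nested sums, recurrences and functional equations, from which tables are computed. They read off from these tables that almost all convex polyominoes are asymmetric. On the square lattice this last fact was proved by Leroux, Rassart and Robitaille \cite{lrr}, and for parallelogram polyominoes by Leroux and Rassart \cite{lr}. Rajesh and Dhar \cite{rd} studied convex hexagonal polyominoes of large area by a non-rigorous saddle point method, under a weight which penalizes the perimeter. We know of no earlier closed form or asymptotic formula for the nontrivial symmetry classes on the honeycomb lattice.

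Our aim is to supply both, for all the classes. The results are collected in the Theorem of Section~\ref{sec:concl}. For example, the number of free convex polyominoes of area $n$ is asymptotic to $C\mu^n$, with $\mu=2.30913\ldots$ and $C\approx0.282$. The proportion of convex polyominoes having some symmetry is of exact order $\mu^{-n/2}$. The number invariant under a rotation of $2\pi/3$ is asymptotic to $(2n)^{-3/4}\sqrt2\,e^{\pi\sqrt{2n}/3}$ when $3$ divides $n$. We also replace the two functional equations left unsolved in \cite{gl} by explicit formulas.

We regard a convex polyomino as a hexagon from which six Young diagrams have been removed. This picture appears in \cite{rd}, and its square analogue in \cite{lrr}. We first allow the diagrams to overlap and then subtract the overlapping configurations, as is done on other lattices in \cite{bg,bc}. For the area we use the growth phases of \cite{ibn,gl}, a transfer operator, and a local limit theorem in the manner of \cite{bd}.

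For a subgroup $H$ of $\DD$, let $F_H(q,t)$ be the series of convex polyominoes fixed by $H$, where $q$ marks the area and $t$ the half-perimeter. A cyclic subgroup is denoted by a generator and the trivial one by $0$. We put
\[
\Phi_H(t)=t^{-3}F_H(1,t),\qquad f_H(n)=[q^n]F_H(q,1),
\]
\[
y=y(t)=\frac{1-\sqrt{1-4t^2}}{2t},\qquad \Omega(t)=\frac{1-t}{1-2t},\qquad \varphi=\frac{1+\sqrt5}2 .
\]
Thus $t=y/(1+y^2)$. Finally, $\omega_n=2,1,0$ according as $n\equiv0,1,2\pmod 3$.

\section{Preliminaries}

\subsection{Profiles and growth phases}

We identify a cell with its centre. In the coordinates (column, height), the six unit vectors are $e_0=(0,1)$, $e_1=(1,\frac12)$, $e_2=(1,-\frac12)$ and $e_{i+3}=-e_i$, with indices modulo $6$.

Consider vertical columns numbered $0,\dots,W$, where column $j$ runs from height $L_j$ to height $U_j$ and has \emph{size} $k_j=U_j-L_j+1$. They form a polyomino if and only if, for all $j$,
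\begin{equation}\label{conn}
k_j\ge1,\qquad U_{j-1}\ge L_j-\tfrac12,\qquad U_j\ge L_{j-1}-\tfrac12 .
\end{equation}
The \emph{upper} and \emph{lower profiles} are the words with letters $U_j-U_{j-1}$ and $L_{j-1}-L_j$. The letters $\pm\frac12$ are \emph{weak} and the others are \emph{strong}. The two $j$-th letters form a \emph{transition}, and their sum is $k_j-k_{j-1}$.

The polyomino is convex if and only if the four sequences $U_j\pm j/2$ and $-L_j\pm j/2$ are unimodal. Equivalently, each profile is \emph{admissible}: it consists of positive letters, then weak letters, then negative letters. We make this factorization unique. \emph{Phase} $0$ is the prefix ending with the last strong positive letter, and phase $2$ is the suffix starting with the first strong negative letter; either may be empty. Phase $1$ is the remaining word, an arbitrary word of weak letters. These are the phases of \cite{gl} with their limits moved.

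The phase of a transition is a pair $(i,j)$, and at most one of the phases $(1,1)$, $(0,2)$, $(2,0)$ can occur. The size never decreases in the phases $(0,0)$, $(0,1)$, $(1,0)$, and never increases in $(2,2)$, $(2,1)$, $(1,2)$. Outside the phases $(0,2)$ and $(2,0)$, condition (\ref{conn}) reduces to $k_j\ge1$.

\subsection{Contours and corner diagrams}

The \emph{contour} of a convex polyomino is the clockwise walk through the cells met along its boundary. It climbs the first column. It then follows the upper profile, a letter $\delta>0$ giving the steps $e_1e_0^{\delta-1/2}$ and a letter $\delta<0$ giving $e_3^{|\delta|-1/2}e_2$. The rest is described in the same way after a half-turn. Its length is
\[
m=(k_0-1)+(k_W-1)+\sum_{\text{letters }\delta}\bigl(|\delta|+\tfrac12\bigr),
\]
and a count of boundary edges shows that the half-perimeter is $m+3$. The contour factors as
\begin{equation}\label{loop}
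e_0^{c_0}\,w_0\,e_1^{c_1}\,w_1\cdots e_5^{c_5}\,w_5 ,
\end{equation}
where $w_i$ is a word in $e_i,e_{i+1}$ which is empty, or starts with $e_{i+1}$ and ends with $e_i$. The three phases of the upper profile are $w_0$, $e_1^{c_1}w_1e_2^{c_2}$ and $w_2$.

We call any closed walk with a factorization (\ref{loop}) a \emph{loop}. Loops correspond bijectively to column sequences with admissible profiles and $k_0,k_W\ge1$, where (\ref{conn}) is not required. Let $s_i$ be the number of steps $e_i$ of a loop. Sorting the letters of each $w_i$ gives a convex hexagon with sides $s_ie_i$. Between $w_i$ and the corresponding corner lies a Young diagram $Y_i$ made of unit rhombi. In a polyomino, each rhombus removes one cell from the hexagon.

\begin{lemma}\label{lem:overlap}
A loop is a contour if and only if the $Y_i$ have disjoint interiors. Only opposite diagrams can overlap, and at most one pair does. No pair overlaps if $s_0=s_2=s_4$.
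\end{lemma}

\begin{proof}
Condition (\ref{conn}) says that, between any two consecutive columns, the upper half of the loop lies weakly above the lower half. This means that $Y_0\cup Y_1\cup Y_2$ does not overlap $Y_3\cup Y_4\cup Y_5$. The diagrams $Y_0,Y_1,Y_2$ lie in vertical strips with disjoint interiors. By rotation, no three consecutive diagrams contain an overlapping pair.

In the basis $(e_0,e_1)$, with origin at the corner of $Y_0$, we have
\[
Y_0\subset[-s_0,0]\times[0,s_1],\qquad Y_3\subset[-s_2-s_3,-s_2]\times[s_1+s_2-s_4,s_1+s_2].
\]
An overlap therefore forces $s_2<\min(s_0,s_4)$. For the other two pairs, the strict minimum must be $s_4$ or $s_0$ instead.
\end{proof}

We say that a loop is \emph{crossed} if $Y_1$ and $Y_4$ overlap. This happens exactly when the size $0$ is reached in phase $(1,1)$. Indeed, an overlap violates (\ref{conn}) in that phase. Conversely, if the size falls to $0$ in phase $(1,1)$, it must rise again in that phase. Each profile then has a letter $-\frac12$ followed later by a letter $\frac12$, so the violation occurs inside $w_1$ and $w_4$.

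\subsection{The dihedral group $\DD$}

We keep the names of \cite{gl}. The rotation $\rr$ sends $e_i$ to $e_{i+1}$. The reflection $\vv$ has a vertical axis, through the corners of $Y_1$ and $Y_4$. The reflection $\hh$ has a horizontal axis, which bisects the sides $0$ and $3$. Up to conjugacy the subgroups are those generated by one of $\mathrm{id},\vv,\hh,\rr,\rr^2,\rr^3$, together with
\[
\DD,\qquad F_{3,1}=\langle\rr^2,\hh\rangle,\qquad H_{3,1}=\langle\rr^2,\vv\rangle,\qquad D_{2,3}=\langle\hh,\vv\rangle .
\]
The group acts on hexagons with their six diagrams, hence on loops, and taking the contour commutes with this action. By Lemma~\ref{lem:overlap}, every loop fixed by $\rr^2$ is a contour. Its hexagon, before the diagrams are removed, has
\[
N(s_0,s_1)=1+\tfrac32(s_0+s_1)+\tfrac12(s_0-s_1)^2+3s_0s_1
\]
cells.

\subsection{Transfer operators}

Let $M=(M_{kl})_{k,l\ge1}$ be symmetric, with $0\le M_{kl}\le k+l$ and $M_{k,k+1}\ge1$. For $|u|<1$, the matrix $K(u)=(M_{kl}u^{k+l})$ is a compact operator on $\ell^2$, holomorphic in $u$.

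\begin{lemma}\label{lem:op}
There is a unique $\rho\in(0,1)$ with $\|K(\sqrt\rho)\|=1$, and $K(\sqrt\rho)$ has a positive fixed vector $\psi$. Put $Z=\sum k\psi_k^2$. Let $\bg,\bg'$ be holomorphic vectors in $|u|<1$, where $\bg$ has summable entries and $\bg'$ polynomially bounded entries, locally uniformly. Suppose that $F(u)=\bg^T(I-K)^{-1}\bg'$ is even or odd. Then for some $\theta<1$, and all $n$ of the corresponding parity,
\[
[u^n]F=\Bigl(\frac{(\bg(\sqrt\rho)\cdot\psi)\,(\bg'(\sqrt\rho)\cdot\psi)}{Z}+O(\theta^n)\Bigr)\rho^{-n/2}.
\]
\end{lemma}

\begin{proof}
For $0<u<1$ the operator is self-adjoint, nonnegative entrywise and irreducible. By the Perron--Frobenius theorem, its norm $\lambda(u)$ is a simple eigenvalue with a positive eigenvector. It increases strictly from $0$ and exceeds $1$ near $u=1$. This gives $\rho$ and $\psi$.

At $u=\sqrt\rho$, first order perturbation gives $u\lambda'(u)=2Z/\|\psi\|^2$. Hence $(I-K)^{-1}-\psi\psi^T/(Z(1-u^2/\rho))$ is holomorphic at that point.

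Suppose that $K(u)f=f\ne0$ with $|u|\le\sqrt\rho$. Then $|f|\le K(|u|)|f|\le K(\sqrt\rho)|f|$, and pairing with $\psi$ forces equality. So $|f|$ is a multiple of $\psi$, $|u|=\sqrt\rho$, and $f_k$ has the argument of $u^{k+l}f_l$ whenever $M_{kl}>0$. Taking $\{k,l\}=\{1,2\}$ and $\{2,3\}$ gives $u^6>0$ and $u^{10}>0$, so $u=\pm\sqrt\rho$.

Finally $F=\bg^T\bg'+\bg^T(I-K)^{-1}K\bg'$ with $K\bg'\in\ell^2$. The only singularities of $F$ in $|u|\le\sqrt\rho$ are thus at most simple poles at $\pm\sqrt\rho$, and their contributions are equal by parity.
\end{proof}

\subsection{Gaussian polynomials}\label{sec:gauss}

Write $(x;Q)_a=\prod_{0\le j<a}(1-xQ^j)$ and $\gb{a,b}=(Q^{b+1};Q)_a/(Q;Q)_a$. For $b\ge0$ this Gaussian polynomial counts the diagrams in an $a\times b$ box, by their size or by that of their complement. The product $(-Q;Q^2)_a$ does the same for self-conjugate diagrams in an $a\times a$ box.

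The word $w_ie_{i+1}^{c_{i+1}}$ is called an \emph{arc}. It is any word in $e_i,e_{i+1}$ not starting with $e_i$, so arcs have length series $\Omega(t)$. The arcs with $a$ steps $e_i$ and $b$ steps $e_{i+1}$ satisfy $\sum Q^{ab-|Y_i|}=\gb{a,b-1}$.

Let $Q=e^{-\eps}$, $a=\alpha/\eps$, $b=\beta/\eps$, and
\[
E(\alpha,\beta)=\tfrac{\pi^2}6+\Li(e^{-\alpha-\beta})-\Li(e^{-\alpha})-\Li(e^{-\beta}),\qquad
E_1(\alpha)=\tfrac{\pi^2}{24}+\tfrac12\Li(-e^{-2\alpha}).
\]
Comparing monotone sums with integrals gives $\gb{a,b}\le e^{E/\eps}$ and $(-Q;Q^2)_a\le2e^{E_1/\eps}$. As $\eps\to0$ we have the classical estimates $(Q;Q)_\infty\sim\sqrt{2\pi/\eps}\,e^{-\pi^2/6\eps}$ and $(-Q;Q^2)_\infty\sim e^{\pi^2/24\eps}$. The Euler--Maclaurin formula gives, locally uniformly in $\alpha,\beta>0$,
\begin{equation}\label{em}
\gb{a,b}\sim\Bigl(\frac{\eps\,(1-e^{-\alpha-\beta})}{2\pi(1-e^{-\alpha})(1-e^{-\beta})}\Bigr)^{1/2}e^{E/\eps},\qquad(-Q;Q^2)_a\sim e^{E_1/\eps}.
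\end{equation}
The function $E_1$ is concave. So is $E$: the condition on its Hessian reduces to $e^{\alpha+\beta}-1\ge(e^\alpha-1)+(e^\beta-1)$.

We shall use Landen's values
\[
\Li(\varphi^{-1})=\tfrac{\pi^2}{10}-\log^2\varphi,\quad \Li(\varphi^{-2})=\tfrac{\pi^2}{15}-\log^2\varphi,\quad \Li(-\varphi^{-1})=\tfrac12\log^2\varphi-\tfrac{\pi^2}{15}.
\]
At the point $\alpha=\beta=\log\varphi$ they give
\begin{equation}\label{gold}
E=\tfrac{\pi^2}{30}+\alpha^2,\quad\nabla E=(\alpha,\alpha),\quad
\nabla^2E=\begin{pmatrix}-1&\varphi^{-1}\\ \varphi^{-1}&-1\end{pmatrix},
\end{equation}
and the prefactor in (\ref{em}) equals $(\eps\varphi^3/2\pi)^{1/2}$.

\begin{lemma}\label{lem:taub}
Let $F(Q)$ be a sum of terms, each a product of polynomials with nonnegative coefficients. Fix $c>0$, and call a term \emph{regular} at $\eps$ if it has a factor $\gb{a,b}$ with $a,b\ge c/\eps$, or a factor $(-Q;Q^2)_a$ with $a\ge c/\eps$. Suppose that $F(e^{-\eps})\sim C\eps^{-\zeta}e^{\Lambda/\eps}$ with $C,\Lambda>0$, and that the other terms make up a fraction $o(\eps^{3/2})$ of this value. Then
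\[
[Q^n]F\sim\frac{C\Lambda^{1/4-\zeta/2}}{2\sqrt\pi}\,n^{\zeta/2-3/4}e^{2\sqrt{\Lambda n}} .
\]
\end{lemma}

\begin{proof}
All implied constants depend only on $c$. We first show that both kinds of factor $P$ satisfy, for $|\theta|\le\pi$ and some $c_1>0$,
\begin{equation}\label{dom}
|P(e^{-\eps+i\theta})|/P(e^{-\eps})\ll\exp\bigl(-c_1\min(\theta^2\eps^{-3},\eps^{-1})\bigr).
\end{equation}
We use the inequality $|1-p+pe^{i\chi}|\le\exp(-p(1-p)(1-\cos\chi))$ for $0\le p\le1$. For $(-Q;Q^2)_a$, apply it to the first $L=\lfloor c/\eps\rfloor$ factors and note that
\[
\sum_{j=1}^L\bigl(1-\cos(2j-1)\theta\bigr)=L-\frac{\sin2L\theta}{2\sin\theta}\gg L\min(L^2\theta^2,1).
\]

For $\gb{a,b}$, start from $Q^{a(a-1)/2}\gb{a,b}=[X^a]\prod_{0\le j<a+b}(1+XQ^j)$. Choose $x>0$ so that the numbers $p_j=xe^{-\eps j}/(1+xe^{-\eps j})$ have sum $a$. Both $\sum p_j$ and $\sum(1-p_j)$ are at least $c/\eps$, so $x\gg1$ and $xe^{-\eps(a+b)}\ll1$. Hence $p_j(1-p_j)\gg1$ for $L\asymp1/\eps$ consecutive indices $j$.

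A sum of independent Bernoulli variables with parameters $p_j$ has variance $O(1/\eps)$. Its mean $a$ is an integer, and is therefore its mode \cite{dar}. By Chebyshev's inequality it takes the value $a$ with probability $\gg\sqrt\eps$. Cauchy's formula on $|X|=x$ now bounds the left side of (\ref{dom}) by
\[
O(\eps^{-1/2})\int_{-\pi}^\pi e^{-c_2L(1-D\cos\chi)}\,d\chi,\qquad D=\Bigl|\frac{\sin(L\theta/2)}{L\sin(\theta/2)}\Bigr| ,
\]
with $c_2\gg1$. We have $1-D\cos\chi\ge\frac12(1-D)+\frac14(1-\cos\chi)$ and $1-D\gg\min(L^2\theta^2,1)$, and (\ref{dom}) follows.

Now take $\eps=\sqrt{\Lambda/n}$, and let $V$ be the random variable with generating function $F(e^{-\eps}Q)/F(e^{-\eps})$. The hypothesis gives $\mathbb E\exp(\eta\eps^{3/2}(V-n))\to e^{\Lambda\eta^2}$ for every real $\eta$. So $\eps^{3/2}(V-n)$ tends to a centred normal law of variance $2\Lambda$. The characteristic function of $V$ obeys (\ref{dom}) up to an error $o(\eps^{3/2})$. Fourier inversion and dominated convergence give $\mathbb P(V=n)\sim\eps^{3/2}/\sqrt{4\pi\Lambda}$, which is the assertion.
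\end{proof}

\section{Convex polyominoes}

\subsection{Caps}\label{sec:caps}

A \emph{left part} is a first column of positive size, followed by two admissible profiles of equal length without strong negative letters. It is a \emph{cap} if it has no transition, or if its last transition contains a strong letter. Every left part is, uniquely, a cap followed by weak transitions, and the sizes in a cap never decrease.

Give the first column the weight $(tS)^{k_0-1}$ and a letter $\delta$ the weight $t^{|\delta|+1/2}S^\delta$. The positive, weak and negative letters have total weights
\[
p_0=\frac{tS^{1/2}}{1-tS},\qquad p_1=t(S^{1/2}+S^{-1/2}),\qquad p_2=\frac{tS^{-1/2}}{1-t/S}.
\]
Put $p=tS^{1/2}$. With $x$ marking the length, one profile of a left part has series $(1-px)/((1-p_0x)(1-p_1x))$. Summing the squares of its coefficients and including the first column, we find that left parts have series $\Gamma(S)/(1-p_1^2)$, where
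\[
\Gamma(S)=\frac{(1+p^2)(1+p_0p_1)-2p(p_0+p_1)}{(1-tS)(1-p_0^2)(1-p_0p_1)}
\]
is the series of caps. Since $p_1=1$ at $S=y^2$, we get
\[
\Gamma(y^2)=\vartheta(y):=\frac{1+y^2-y^3}{(1+y^2)(1-y^3)^2}.
\]
The series of first passages one unit down by weak transitions solves $\sigma=t^2(1+\sigma)^2$, so it is $y^2$. Left parts stopped when the size first reaches $0$ therefore have series
\begin{equation}\label{B}
B(t)=y^2\vartheta(y).
\end{equation}

There are only $e^{o(n)}$ caps of area $n$. Indeed, one profile of a cap is entirely positive. Given which one, the cap is determined by its sizes, which form a partition of $n$, and by one letter at each of the at most $\sqrt{2n}$ strict increases.

Let $G_k(q)$ be the area series of caps whose last column has size $k$. Let $T_k$ count the left parts with both profiles positive, and $T_k'$ those with the upper profile positive, with the same last size. Removing the last column gives
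\[
T_k=q^k\Bigl(1+\sum_{j<k}(k-j)T_j\Bigr),\qquad T_k'=T_k+q^k\Bigl(\sum_{j\le k}T_j'+\sum_{j<k}(T_j'-T_j)\Bigr),
\]
\[
G_k=q^k\Bigl(1+2\sum_{j<k}T_j'+2\sum_{j<k-1}T_j'+\sum_{j<k-2}(k-j-2)T_j\Bigr).
\]

\subsection{Enumeration by half-perimeter}

The series $\Phi_0$ is due to Hassani \cite{ibn}. We derive it again, in a form that can be combined with the other series.

Admissible profiles have series
\[
\frac{(1-xtS^{1/2})(1-xtS^{-1/2})}{(1-xp_0)(1-xp_1)(1-xp_2)}=\sum_{i=0}^2\frac{\alpha_i}{1-xp_i},
\]
where $\alpha_0(S)=\alpha_2(1/S)$ and
\[
\alpha_1=\frac{S(1-tS)(S-t)}{(1-tS-tS^2)(S^2-tS-t)},\qquad
\alpha_2=\frac{-t(1+t-S)(1-tS)}{(1+t)(1-S)(S^2-tS-t)} .
\]
The series of loops is the constant term in $S$ of $\frac1{(1-tS)(1-t/S)}\sum_{i,j}\frac{\alpha_i\alpha_j}{1-p_ip_j}$. For small $t$ it is the sum of the residues in $|S|<1$ of
\[
\frac1{(1-tS)(S-t)}\sum_{i,j}\frac{\alpha_i\alpha_j}{1-p_ip_j}.
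\]
The poles of the $\alpha_i$ cancel in the sum, because the coefficients of the profile series are polynomials in the $p_i$. The points $S=0$ and $S=t$ are regular. Four contributions remain.
\begin{itemize}
\item The equation $p_1^2=1$ gives $S=y^2$, with residue $\vartheta(y)\vartheta(1/y)/\sqrt{1-4t^2}$.
\item The equation $p_0p_2=1$ gives $S=y$. There $\alpha_2=\vartheta(y)$ and $\alpha_0=\vartheta(1/y)$, and the residue is twice the preceding one.
\item The equation $p_1p_2=1$ gives $S=t/(1-t)$, with residue
\[
-\frac{2t^2(1-t)^2(1-t-t^2)^2}{(1+t)^2(1-2t)^4}.
\]
\item The equation $p_2^2=1$ gives the two roots of $(S-t)^2=t^2S$. There $S^2-tS-t=t(1+t)(S-1)$, so the residues are those of
\[
\frac{(1+t-S)^2(1-tS)(S-t)}{(1+t)^4(1-S)^4\,((S-t)^2-t^2S)} .
\]
Their sum is
\[
\frac{1-4t+3t^2+6t^3-4t^4-11t^5+3t^6+8t^7+4t^8-2t^9-t^{10}}{(1+t)^4(1-2t)^4}.
\]
\end{itemize}

Cut a crossed loop at its first and last columns of size $0$. The two ends are each counted by $B$. The middle is any sequence of weak transitions of total increment $0$. So crossed loops have series $B^2/\sqrt{1-4t^2}$, and by Lemma~\ref{lem:overlap} we must subtract this three times. Using $\sqrt{1-4t^2}=(1-y^2)/(1+y^2)$, we obtain
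\begin{equation}\label{P0}
\begin{split}
\Phi_0={}&\frac{1-4t+t^2+10t^3+2t^4-23t^5-5t^6+20t^7+10t^8-6t^9-3t^{10}}{(1+t)^4(1-2t)^4}\\
&-\frac{3y^4(1+y^2-y^3)}{(1+y^2)(1-y)(1-y^3)^3}.
\end{split}
\end{equation}

\subsection{Enumeration by area}\label{sec:area}

Let $X_0$ and $X_2$ be the sets of convex polyominoes having a transition in phase $(0,2)$ and $(2,0)$ respectively. Let $X_1$ be the set of all the others.

An element of $X_1$ consists of a cap, a sequence of weak transitions through positive sizes, and a reflected cap. Take $M_{kk}=2$, $M_{k,k\pm1}=1$ and the other entries zero. With $q=u^2$ and $\bg=(G_k(u^2)u^{-k})_k$, the area series of $X_1$ is $\bg^T(I-K)^{-1}\bg$. The vector $\bg$ satisfies the hypothesis of Lemma~\ref{lem:op}, because there are $e^{o(n)}$ caps of area $n$.

In $X_0$, only $e^{o(n)}$ elements have a single transition in phase $(0,2)$. In the others, join the first such transition to the part on its left, and the last one to the part on its right. These two \emph{end pieces} are again $e^{o(n)}$ in number. Between them lies any sequence of transitions with a positive upper and a negative lower letter which satisfies (\ref{conn}). The series thus has the same form, with $M_{kl}=\min(k,l)$. The set $X_2$ is a mirror image of $X_0$.

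Both matrices count parallelogram polyominoes by area: the first through sequences from size $1$ to size $1$, and the second through arbitrary sequences. They therefore have the same $\rho$. By \cite{kr,ben}, parallelogram polyominoes have growth constant $\mu=1/\rho=2.30913\ldots$, where $\rho$ is the least positive zero of $\sum_{j\ge0}(-1)^jq^{j(j+1)/2}/(q;q)_j^2$.

From now on $\psi$ and $Z$ refer to the first matrix. Thus $\psi_0=0$, $\psi_1=1$, and
\[
\rho^{-k}\psi_k=\rho^{-1/2}\psi_{k-1}+2\psi_k+\rho^{1/2}\psi_{k+1}.
\]
We put
\begin{equation}\label{const}
\kappa=\sum_kG_k(\rho)\rho^{-k/2}\psi_k,\qquad\sigma_n=\sum_{k\equiv n\ (2)}\psi_k,\qquad\tau_n=\frac{1+(-1)^n}2\sum_k\rho^{k/2}\psi_k .
\end{equation}
By Lemma~\ref{lem:op}, $X_i$ has $(A_i+o(1))\mu^n$ elements of area $n$, with $A_1=\kappa^2/Z$.

We claim that the three constants are equal. Fix $\eta>0$. If the areas of the end pieces (the caps, for $X_1$) are bounded by a large enough constant, the lemma still gives at least $(1-\eta)A_i\mu^n$ elements of $X_i$. In such an element, the steps $\pm e_{i+2}$ of the contour occur only in the end pieces. Hence $s_{i+2}+s_{i+5}\le L$ for some $L=L(\eta)$.

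The three sets of polyominoes defined by these inequalities are permuted by $\rr$. In the intersection of two of them, all but $2L$ steps of the contour are parallel to one line. By (\ref{loop}) there are only polynomially many such contours. So $(1-\eta)A_i\le\frac13(A_0+A_1+A_2)$ for each $i$, which proves the claim. Consequently
\begin{equation}\label{A0}
f_0(n)\sim\frac{3\kappa^2}Z\,\mu^n .
\end{equation}
Numerically, $3\kappa^2/Z\approx3.384$.

\section{Reflexive symmetry classes}

\subsection{Vertical symmetry}

No letter is its own opposite, so the axis runs through a central column. The left half, including this column, is an arbitrary left part with positive sizes. From all left parts we remove those which reach the size $0$, and get $(\Gamma(1)-B)/(1-4t^2)$. Reflection doubles the length of the contour. Evaluating $\Gamma(1)$ we obtain, with $z=t^2$,
\begin{equation}\label{Pv}
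\Phi_\vv=\frac1{1-4z^2}\left(\frac{(1-z)(1-z-3z^2+3z^3+2z^4)}{(1+z)(1-2z)^2}-B(z)\right).
\end{equation}

The area series is $\bg^T(I-K)^{-1}\mathbf1$ with $u=q$, where $\mathbf1=(1,1,\dots)$. The area has the parity of the size of the central column. We split $\mathbf1$ according to this parity, and Lemma~\ref{lem:op} gives
\begin{equation}\label{Av}
f_\vv(n)\sim\frac{\kappa\sigma_n}Z\,\mu^{n/2}.
\end{equation}

\subsection{Horizontal symmetry}\label{sec:h}

Here the two profiles are equal, and (\ref{conn}) only requires positive sizes. The polyomino consists of a symmetric cap, a walk with steps $\pm1$ on the positive sizes, and a reflected symmetric cap.

Let $z=t^2$ and $Y=y(z)$. A letter $\delta$ now has weight $z^{|\delta|+1/2}S^{2\delta}$, so symmetric caps have series
\[
\gamma(S)=\frac{(1-zS)(1+tS)}{1-zS-zS^2},\qquad\text{and}\qquad\gamma(Y)=\frac{1+tY}{1-Y^3}.
\]
By the reflection principle, $\Phi_\hh$ is the sum of the residues in $|S|<1$ of
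\[
\frac{\gamma(S)\bigl(\gamma(1/S)-S^2\gamma(S)\bigr)}{S-z(1+S^2)} .
\]
The poles are $Y$ and the two roots of $S^2=z(1+S)$. At these two roots the residues are those of
\[
\frac{(1-zS)(1+tS)(S+t)}{(1+z)^2(1-S^2)^2(S^2-zS-z)} .
\]
Adding the three residues gives
\begin{equation}\label{Ph}
\begin{split}
\Phi_\hh={}&\frac{(1+z)(1-2z+z^3+z^4)+tz(2-z-2z^2-2z^3)}{(1+z)^2(1-2z)^2}\\
&-\frac{(1+t)(1+tY)Y^2(1+Y^2)}{(1-Y)(1-Y^3)^2}.
\end{split}
\end{equation}

The same decomposition gives the full series. Symmetric caps ending with size $k$ are counted by the polynomial $\tilde G_k(q,t)=\sum t^{k+j-1}q^{k_0+\dots+k_j}$. The sum is over the sequences $1\le k_0<\dots<k_j=k$ with odd differences, the last difference (if any) being at least $3$.

The transfer matrix of the walk has entries $t^2q^l$ at $(k,l)$ for $l=k\pm1$. Subtract it from the identity and restrict to the sizes $i,\dots,j$. Expanding the determinant over disjoint pairs $\{k,k+1\}$ gives
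\[
\Delta_{i,j}=\sum_{a\ge0}(-t^4)^aq^{a(2i+2a-1)}\begin{bmatrix}j-i+1-a\\a\end{bmatrix}_{q^2}.
\]
For $j=\infty$ the bracket is $1/(q^2;q^2)_a$. Cramer's rule then yields
\begin{equation}\label{Fh}
F_\hh=t^3\sum_{k,l}\tilde G_kR_{kl}\tilde G_l,\qquad
R_{kl}=R_{lk}=t^{2(l-k)}q^{\binom l2-\binom{k+1}2}\frac{\Delta_{1,k-1}\Delta_{l+1,\infty}}{\Delta_{1,\infty}}\quad(k\le l).
\end{equation}

Now set $t=1$ and apply Lemma~\ref{lem:op} with $M_{k,k\pm1}=1$ and the other entries zero. Denote the resulting quantities by $\tilde\rho,\tilde\psi,\tilde Z$, and define $\tilde\kappa,\tilde\sigma_n$ as in (\ref{const}), using $\tilde G_k$. Since $\det(I-K)=\Delta_{1,\infty}$, the number $\tilde\rho$ is the least positive zero of $\sum_a(-1)^aq^{a(2a+1)}/(q^2;q^2)_a$. With $\nu=1/\tilde\rho=1.237\ldots$, we find
\begin{equation}\label{Ah}
f_\hh(n)\sim\frac{\tilde\kappa^2}{\tilde Z}\,\nu^n .
\end{equation}

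\section{Rotational symmetry classes}

\subsection{The rotation $\rr$}

The polyomino is determined by one arbitrary arc. If the arc has $a$ and $b$ steps of the two kinds, the hexagon is regular of side $a+b$. With $Q=q^6$ we get
\begin{equation}\label{Fr}
F_\rr=qt^3\sum_{a,b\ge0}t^{6(a+b)}Q^{\binom{a+1}2+\binom{b+1}2}\gb{a,b-1},\qquad\Phi_\rr=\Omega(t^6).
\end{equation}

Put $t=1$ and $Q=e^{-\eps}$, and apply Laplace's method using Section~\ref{sec:gauss}. The exponent $E-\frac12(\alpha^2+\beta^2)$ is strictly concave. By (\ref{gold}), its maximum is $\pi^2/30$, attained at $\alpha=\beta=\log\varphi$, and its Hessian there has determinant $\sqrt5\,\varphi$. Terms outside a fixed neighbourhood of this point make up an exponentially small fraction of the sum, and the remaining terms are regular.

At the maximum, $Q^{(a+b)/2}$ and $\gb{a,b-1}/\gb{a,b}$ both tend to $\varphi^{-1}$. The sum is therefore asymptotic to $5^{-1/4}\varphi^{-1}\sqrt{2\pi/\eps}\;e^{\pi^2/30\eps}$. By Lemma~\ref{lem:taub}, for $n\equiv1\pmod6$,
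\begin{equation}\label{Ar}
f_\rr(n)\sim\frac{\sqrt3}{5^{1/4}\varphi}\,n^{-1/2}e^{\pi\sqrt{n/45}} .
\end{equation}

\subsection{The rotation $\rr^2$}

The polyomino is determined by two arbitrary consecutive arcs, with step numbers $(a,b)$ and $(a',b')$. Then $s_0=a+b'$ and $s_1=b+a'$. Put $s=s_0+s_1$, $d=s_0-s_1$ and $Q=q^3$. Since $s_0s_1-ab-a'b'=aa'+bb'$, we have
\begin{equation}\label{Fr2}
F_{\rr^2}=qt^3\!\!\sum_{a,b,a',b'\ge0}\!\!t^{3s}Q^{s/2+d^2/6+aa'+bb'}\gb{a,b-1}\gb{a',b'-1},\qquad\Phi_{\rr^2}=\Omega(t^3)^2 .
\end{equation}
The area is $1$ modulo $3$ if $3\mid d$, and $0$ modulo $3$ otherwise.

We show that the terms with one empty arc dominate. Let $t=1$, $Q=e^{-\eps}$ and $\xi=Q^{s/2}/\eps$. From $\gb{s_0,s_1}\le1/(Q;Q)_{\min(s_0,s_1)}$ we get
\begin{equation}\label{box}
(Q;Q)_\infty\gb{s_0,s_1}\le e^{-Q\xi}.
\end{equation}

Suppose first that $a'=b'=0$. When $\xi$ and $d\sqrt\eps$ stay bounded,
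\[
(Q;Q)_\infty\gb{a,b-1}=\frac{(Q^{a+1};Q)_\infty(Q^b;Q)_\infty}{(Q^{a+b};Q)_\infty}=e^{-2\xi}+o(1).
\]
For fixed $d$, the sum of $\eps\xi e^{-2\xi}$ over $b$ is a Riemann sum for $\int_0^\infty e^{-2\xi}d\xi=\frac12$. Also $\sum_dQ^{d^2/6}\sim\sqrt{6\pi/\eps}$, and this sum is equally shared among the classes of $d$ modulo $3$. Domination is provided by (\ref{box}). Together with the symmetric terms $a=b=0$, we obtain $\sqrt3\,e^{\pi^2/6\eps}$.

For the general term, let $k=a+b$ and $k'=a'+b'$. As $(a-b)-(a'-b')=d$, we have
\[
2(aa'+bb')=kk'+(a-b)(a'-b')\ge kk'-d^2/4 .
\]
Moreover $Q^{aa'+bb'}\le Q^{(aa'+bb')/2}(Q^{aa'}+Q^{bb'})$. Fix $s_0,s_1$ and $k$. By the $q$-Vandermonde identity,
\[
\sum Q^{aa'}\gb{a,b}\gb{a',b'}=\sum Q^{bb'}\gb{a,b}\gb{a',b'}=\gb{s_0,s_1}.
\]
So the terms with these values of $s_0,s_1,k$ add up to at most
\begin{equation}\label{vdm}
2\,Q^{s/2+5d^2/48+kk'/4}\,\gb{s_0,s_1}.
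\end{equation}
By (\ref{box}), the terms with $s\le1/\eps$ make up an exponentially small fraction. For $s>1/\eps$ we have $\sum_{0<k<s}Q^{kk'/4}\ll Q^{s/8}=(\eps\xi)^{1/4}$. Hence the terms with two nonempty arcs make up a fraction $O(\eps^{1/4})$.

The bound (\ref{vdm}) also shows that the terms with $|d|>1/(4\eps)$ or $kk'>1/(16\eps^2)$ are exponentially negligible. In the other terms with $s>1/\eps$, we have $\min(k,k')\le1/(8\eps)$ and $s_0,s_1\ge3/(8\eps)$. The longer arc then has at least $1/(4\eps)$ steps of each kind, so the term is regular.

Lemma~\ref{lem:taub} now applies to each residue class of the area, with $C=\omega_n/\sqrt3$, $\zeta=0$ and $\Lambda=\pi^2/6$. For $n\not\equiv2\pmod3$ it gives
\begin{equation}\label{Ar2}
f_{\rr^2}(n)\sim2^{-5/4}\,\omega_n\,n^{-3/4}e^{\pi\sqrt{2n/9}} .
\end{equation}

\subsection{The rotation $\rr^3$}

A loop fixed by the half-turn is determined by three arbitrary consecutive arcs. If it is crossed, it is determined by two pieces. The first is its left part up to the first size $0$. The second is the upper profile between the first and last sizes $0$, which is an arbitrary word of weak letters. By Lemma~\ref{lem:overlap}, with $z=t^2$,
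\begin{equation}\label{Pr3}
\Phi_{\rr^3}=\Omega(z)^3-\frac{3B(z)}{1-2z}.
\end{equation}

For the area, we return to the sets $X_i$ of Section~\ref{sec:area}. A symmetric polyomino has either a central column, or a central transition between two columns of the same size $l$. In the second case there are $M_{ll}$ choices for this transition, and the area is even. In each $X_i$ the series is thus $\bg^T(I-K)^{-1}(1+M_{ll}u^l)_l$ with $u=q$, apart from $e^{o(n)}$ polyominoes.

For $X_1$, Lemma~\ref{lem:op} gives the constant $\kappa(\sigma_n+2\tau_n)/Z$. The rotation $\rr$ preserves the present class, so the argument which proved $A_0=A_1=A_2$ applies for each parity of $n$. Hence
\begin{equation}\label{Ar3}
f_{\rr^3}(n)\sim\frac{3\kappa(\sigma_n+2\tau_n)}Z\,\mu^{n/2}.
\end{equation}

\section{Two generator symmetry classes}

\subsection{The group $\DD$}

The hexagon is regular, of side $2a$ or $2a+1$. The six diagrams are copies of one self-conjugate diagram in an $a\times a$ box. With $Q=q^6$,
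\begin{equation}\label{FD6}
F_{\DD}=qt^3\sum_{a\ge0}t^{12a}Q^{a^2+a}(1+t^6Q^{2a+1})(-Q;Q^2)_a,\qquad\Phi_{\DD}=\frac{1+t^6}{1-2t^{12}} .
\end{equation}
The strictly concave exponent $E_1(\alpha)-\alpha^2$ has its maximum $\pi^2/120$ at $e^{2\alpha}=\varphi$, with second derivative $-2\sqrt5/\varphi$. There $Q^a+Q^{3a+1}\to\varphi^{1/2}$. By Laplace's method, the sum at $t=1$ is asymptotic to $20^{-1/4}\varphi\sqrt{2\pi/\eps}\;e^{\pi^2/120\eps}$, and irregular terms are exponentially negligible. For $n\equiv1\pmod6$ we obtain
\begin{equation}\label{AD6}
f_{\DD}(n)\sim\frac{\sqrt3\,\varphi}{20^{1/4}}\,n^{-1/2}e^{\pi\sqrt{n/180}} .
\end{equation}

\subsection{The group $F_{3,1}$}

The three axes bisect the six sides. Write $s_0=2a+i$ and $s_1=2b+j$ with $i,j\in\{0,1\}$. The diagrams are copies of one arbitrary diagram in an $a\times b$ box. With $Q=q^6$,
\begin{equation}\label{FF}
F_{F_{3,1}}=t^3\sum_{i,j,a,b}t^{3(s_0+s_1)}q^{N(s_0,s_1)-6ab}\gb{a,b},\qquad\Phi_{F_{3,1}}=\frac{(1+t^3)^2}{1-2t^6}.
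\end{equation}
The exponent is now $E-\frac13(\alpha^2+\alpha\beta+\beta^2)$. By (\ref{gold}), its maximum is again $\pi^2/30$ at $\alpha=\beta=\log\varphi$, and the Hessian has determinant $5\varphi/3$. The linear part of $N$ contributes $\varphi^{-1-i-j}$, whose sum over $i,j$ is $\varphi$. The total at $t=1$ is asymptotic to $\sqrt{3/5}\,\varphi^2\sqrt{2\pi/\eps}\;e^{\pi^2/30\eps}$.

For fixed $i,j$, the area modulo $6$ depends only on $a-b$ modulo $6$. In each of the four cases it takes the values $0,0,1,3,3,4$ in some order. Each class of $a-b$ carries one sixth of the Laplace sum, and irregular terms are negligible as for $\rr$. For $n\not\equiv2\pmod3$, Lemma~\ref{lem:taub} gives
\begin{equation}\label{AF}
f_{F_{3,1}}(n)\sim\frac{\varphi^2\omega_n}{2\sqrt5}\,n^{-1/2}e^{\pi\sqrt{n/45}} .
\end{equation}

\subsection{The group $H_{3,1}$}

The three axes pass through the corners, so the hexagon is regular. The diagrams $Y_0$ and $Y_1$ are self-conjugate, with first rows $a$ and $a'$, and the side is $s=a+a'+c$ with $c\ge0$. Put $Q=q^3$, $P_0=1$ and $P_a=(-Q;Q^2)_{a-1}$ for $a\ge1$. Then $P_a$ counts the complements, in an $a\times a$ box, of the self-conjugate diagrams with first row $a$. Thus
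\begin{equation}\label{FH}
F_{H_{3,1}}=qt^3\sum_{a,a',c\ge0}t^{6s}Q^{s+2aa'+2c(a+a')+c^2}P_aP_{a'},\qquad\Phi_{H_{3,1}}=\frac{1-t^6}{(1-2t^6)^2}.
\end{equation}

Let $t=1$ and $Q=e^{-\eps}$. The inequality $Q^{2a}(1+Q^{2j-1})\le1+Q^{2a+2j-1}$ gives $Q^{2aa'}P_aP_{a'}\le(-Q;Q^2)_{a+a'}$. Since $E_1(2)<\pi^2/24$, the terms with $a,a'<1/\eps$ are exponentially smaller than $(-Q;Q^2)_\infty$. All the other terms are regular.

Suppose that $a\ge\max(a',1/\eps)$. As $P_{a'}\le2^{a'}$ and $2Q^{2a}<\frac12$, the terms with $(a',c)\ne(0,0)$ add up to $O(Q^{3a}P_a)$. The whole sum is therefore $2\sum_aQ^aP_a(1+O(Q^{2a}))$, up to negligible terms.

Put $\xi=Q^a/\sqrt\eps$. The ratio $P_a/(-Q;Q^2)_\infty$ is at most $e^{-\xi^2/4}$, and equals $e^{-\xi^2/2}+o(1)$ for bounded $\xi$. Hence the sum is asymptotic to
\[
2(-Q;Q^2)_\infty\,\eps^{-1/2}\int_0^\infty e^{-\xi^2/2}d\xi\sim\sqrt{2\pi/\eps}\;e^{\pi^2/24\eps}.
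\]
For $n\equiv1\pmod3$, Lemma~\ref{lem:taub} gives
\begin{equation}\label{AH}
f_{H_{3,1}}(n)\sim\sqrt{3/2}\;n^{-1/2}e^{\pi\sqrt{n/18}} .
\end{equation}

\subsection{The group $D_{2,3}$}

The left half is a symmetric cap followed by a walk on the positive sizes. In the notation of Section~\ref{sec:h}, a first passage one unit down has series $Y$. So these halves have series $(\gamma(1)-Y\gamma(Y))/(1-2z)$. We double the contour and obtain, now with $z=t^4$ and $Y=y(z)$,
\begin{equation}\label{PD2}
\Phi_{D_{2,3}}=\frac{(1-z)(1+t^2)}{(1-2z)^2}-\frac{Y(1+t^2Y)}{(1-2z)(1-Y^3)} .
\end{equation}
Keeping track of the area, and arguing as for (\ref{Av}), we also find
\begin{equation}\label{AD2}
F_{D_{2,3}}=t^3\sum_{k,l}q^l\,(\tilde G_kR_{kl})(q^2,t^2),\qquad f_{D_{2,3}}(n)\sim\frac{\tilde\kappa\tilde\sigma_n}{\tilde Z}\,\nu^{n/2}.
\end{equation}
Formulas (\ref{Fh}) and (\ref{AD2}) replace the functional equations used in \cite{gl} for the classes $\hh$ and $D_{2,3}$.

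\section{Conclusion}\label{sec:concl}

\begin{table}[ht]
\caption{Symmetry classes by half-perimeter $m+3$. The coefficients vanish for the values of $m$ not listed.}\label{tab:per}
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
$H$&$\Phi_H$&equivalent of $[t^m]\Phi_H$&$m$\\\hline
$0$&(\ref{P0})&$m^32^m/3456$&all\\
$\vv$&(\ref{Pv})&$m^22^{m/2}/192$&even\\
$\hh$&(\ref{Ph})&$m2^{m/2}/16$;\ \ $m2^{m/2}/(12\sqrt2)$&even; odd\\
$\rr^3$&(\ref{Pr3})&$m^22^{m/2}/64$&even\\
$D_{2,3}$&(\ref{PD2})&$m2^{\lfloor m/4\rfloor}/8$&even\\
$\rr^2$&(\ref{Fr2})&$m2^{m/3}/12$&$0$ mod $3$\\
$H_{3,1}$&(\ref{FH})&$m2^{m/6}/12$&$0$ mod $6$\\
$F_{3,1}$&(\ref{FF})&$3\cdot2^{m/6-1}$;\ \ $2^{(m+3)/6}$&$0$; $3$ mod $6$\\
$\rr$&(\ref{Fr})&$2^{m/6-1}$&$0$ mod $6$\\
$\DD$&(\ref{FD6})&$2^{\lfloor m/12\rfloor}$&$0$ mod $6$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Symmetry classes by area $n$. The numbers vanish for the values of $n$ not listed.}\label{tab:area}
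\begin{center}\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}\hline
$H$&equivalent of $f_H(n)$&$n$\\\hline
$0$&$3\kappa^2Z^{-1}\mu^n$&all\\
$\vv$&$\kappa\sigma_nZ^{-1}\mu^{n/2}$&all\\
$\rr^3$&$3\kappa(\sigma_n+2\tau_n)Z^{-1}\mu^{n/2}$&all\\
$\hh$&$\tilde\kappa^2\tilde Z^{-1}\nu^n$&all\\
$D_{2,3}$&$\tilde\kappa\tilde\sigma_n\tilde Z^{-1}\nu^{n/2}$&all\\
$\rr^2$&$2^{-5/4}\omega_n\,n^{-3/4}e^{\pi\sqrt{2n/9}}$&$0,1$ mod $3$\\
$H_{3,1}$&$(3/2)^{1/2}\,n^{-1/2}e^{\pi\sqrt{n/18}}$&$1$ mod $3$\\
$F_{3,1}$&$20^{-1/2}\varphi^2\omega_n\,n^{-1/2}e^{\pi\sqrt{n/45}}$&$0,1$ mod $3$\\
$\rr$&$3^{1/2}5^{-1/4}\varphi^{-1}\,n^{-1/2}e^{\pi\sqrt{n/45}}$&$1$ mod $6$\\
$\DD$&$3^{1/2}20^{-1/4}\varphi\,n^{-1/2}e^{\pi\sqrt{n/180}}$&$1$ mod $6$\\\hline
\end{tabular}
\end{center}
\end{table}

Burnside's lemma and M\"obius inversion express the series of free and of asymmetric convex polyominoes as follows \cite{gl}:
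\begin{align}
\Phi_{\rm free}&=\tfrac1{12}\bigl(\Phi_0+2\Phi_\rr+2\Phi_{\rr^2}+\Phi_{\rr^3}+3\Phi_\vv+3\Phi_\hh\bigr),\label{free}\\
\Phi_{\rm asym}&=\Phi_0-3\Phi_\hh-3\Phi_\vv-\Phi_{\rr^2}-\Phi_{\rr^3}+\Phi_\rr\nonumber\\
&\qquad+6\Phi_{D_{2,3}}+3\Phi_{F_{3,1}}+3\Phi_{H_{3,1}}-6\Phi_{\DD}.\label{asym}
\end{align}
The same relations hold for the area series. We can now collect the results.

\begin{theorem}
Let $H$ be any subgroup of $\DD$.
\begin{enumerate}
\item The series $\Phi_H$ is algebraic, with the closed form and the asymptotics indicated in Table~\ref{tab:per}. It is rational when $\rr^2\in H$. Formulas (\ref{free}) and (\ref{asym}) give the series of free and of asymmetric convex polyominoes in closed form.
\item The numbers $f_H(n)$ have the asymptotics given in Table~\ref{tab:area}.
\item Both tables remain valid for the polyominoes whose symmetry group is exactly $H$.
\item The number of free convex polyominoes is asymptotic to $\kappa^2\mu^n/(4Z)$ for area $n$, and to $m^32^m/41472$ for half-perimeter $m+3$.
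\item Among convex polyominoes of area $n$, the proportion with a nontrivial symmetry is asymptotic to $2\kappa^{-1}(\sigma_n+\tau_n)\mu^{-n/2}$. For half-perimeter $m+3$, it is asymptotic to $108\,m^{-1}2^{-m/2}$ when $m$ is even, and to $432\sqrt2\,m^{-2}2^{-m/2}$ when $m$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
The closed forms and Table~\ref{tab:area} were established above. For Table~\ref{tab:per}, note that $y(t)$ is analytic in the plane slit along the real half-lines $|t|\ge\frac12$, where it satisfies $|y|<1$. Moreover $y(\pm\frac12)=\pm1$, and $1-y\sim\sqrt{2(1-2t)}$ at $t=\frac12$. In each formula, the pole of the rational part at $\frac12$ (in the relevant power of $t$) is of higher order than every other singularity of the same modulus. Singularity analysis \cite{fs} then gives the table.

In both tables, and for the listed sizes, a subgroup strictly containing $H$ has a count of smaller order than that of $H$. This proves (3), and (4) follows from Burnside's lemma. By (3), the number of symmetric polyominoes is asymptotic to the sum of the counts for $\rr^3$, $\rr^2$ and the six reflections. Since $\nu<\sqrt\mu$, this gives (5).
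\end{proof}

The expansions of the ten series $\Phi_H$ agree with the values tabulated in \cite{gl} up to half-perimeter $16$. The constants in the five exponential rows of Table~\ref{tab:area} are rapidly convergent series, for which we have no closed form. We have not treated the limit law of the area at fixed perimeter, a question raised for these classes in \cite{rst}.

\end{document}
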